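\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremZ}{Theorem Z}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{conjecture}{Conjecture}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\F{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\E{\mathcal{E}}
\def\co{\mathcal{O}}
\def\cp{\mathcal{P}}
\def\cd{\mathcal{D}}
\def\cl{\mathcal{L}}
\def\cq{\mathcal{Q}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title[Duffin--Schaeffer for quadratic irrationals]
{The Duffin--Schaeffer problem\\ for quadratic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r(D)$ be the number of reduced quadratic irrationals of discriminant $D$, and let $\psi$ be an arbitrary non-negative function of $D$. We prove that almost every $x\in(0,1)$ lies within $\psi(D)$ of such an irrational for infinitely many $D$, provided that
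$$
\sum_{D\ge 16}\frac{r(D)\psi(D)}{\exp(C(\log\log D)^2)}=\infty ,
$$
where $C$ is an absolute constant. The divergence of $\sum r(D)\psi(D)$ is necessary. We obtain the corresponding results for CM points and for lattice points on spheres. All of them come from a version of Schmidt's counting theorem, for arbitrary Borel sets, in which the lattice is moved only by an orthogonal group in three variables. The proof uses no overlap estimates. It combines the larger sieve with the spectral gap of Hecke operators, and takes a supply of small split primes from the recent zero-free half-plane for Dirichlet $L$-functions.
\\[3ex]
{\it Keywords: Metric number theory, Duffin--Schaeffer conjecture, quadratic irrationals, larger sieve}\\
{\it Mathematics Subject Classification 2020: 11J83, 11K60, 11E16, 11N36}
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $\lambda$ is Lebesgue measure on $\R$. Constants implied by $\ll$ and $O$ are absolute unless we say otherwise. The discriminant of a quadratic irrational is the discriminant of its minimal polynomial over $\Z$.

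Call a real quadratic irrational $\alpha$ \emph{reduced} if $0<\alpha<1$ and its conjugate satisfies $\alpha'<-1$. These are the numbers with purely periodic continued fraction $[0;\overline{a_1,\dots,a_k}]$. For each positive non-square $D\equiv0,1\pmod 4$, let $\cq_D$ be the set of reduced irrationals of discriminant $D$, and put $r(D)=\#\cq_D$. It is a standard consequence of the class number formula and Siegel's theorem that
\begin{equation}\label{siegel}
r(D)=D^{1/2+o(1)}.
\end{equation}
Given a non-negative function $\psi$ of the discriminant, put
$$
\E_D:=\bigcup_{\alpha\in\cq_D}\bigl(\alpha-\psi(D),\alpha+\psi(D)\bigr),
\qquad
W(\psi):=(0,1)\cap\limsup_{D\to\infty}\E_D .
$$
No regularity is assumed of $\psi$. In particular it may vanish outside any prescribed set of discriminants.

\begin{question}
For which $\psi$ does $W(\psi)$ have full measure?
\end{question}

By the Borel--Cantelli Lemma, $W(\psi)$ is null unless the series
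\begin{equation}\label{series}
\sum_D r(D)\psi(D)
\end{equation}
diverges, and it is natural to expect that there is no other obstruction.

\begin{conjecture}
If \eqref{series} diverges then $\lambda(W(\psi))=1$.
\end{conjecture}

When $\cq_D$ is replaced by the set of reduced fractions of denominator $n$, this is the conjecture of Duffin and Schaeffer \cite{DS}. That conjecture was first established under hypotheses of ``extra divergence'', in which the series is required to diverge after its terms are divided by a slowly growing factor. The factor was $n^\varepsilon$ in work of Harman (see \cite{Harman}), then $\exp(c\log n/\log\log n)$ in work of Haynes, Pollington and Velani \cite{HPV}. Beresnevich, Harman, Haynes and Velani \cite{BHHV} lowered it to $\exp(c\log\log n\log\log\log n)$, and it became $(\log n)^\varepsilon$ in \cite{ALMTZ}. Koukoulopoulos and Maynard \cite{KM} then proved the conjecture itself. For recent work on its inhomogeneous forms see \cite{HL,OAIDS}.

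Much less is known in degree two. The theorems of Baker and Schmidt \cite{BS} and Beresnevich \cite{Ber} on approximation by algebraic numbers concern monotonic functions of the naive height. Parkkonen and Paulin \cite{PP} treat a single modular orbit of quadratic irrationals, so that the discriminant is fixed. Duke's theorem \cite{Duke} describes the distribution of $\cq_D$, but on scales far coarser than the Question requires. We know of no earlier result towards the Conjecture for general $\psi$, even with an extra factor $D^{\varepsilon}$. Write
$$
E_C(x):=\exp\bigl(C(\log\log x)^2\bigr)\qquad(x\ge16).
$$

\begin{theorem}\label{real}
There is an absolute constant $C$ such that $\lambda(W(\psi))=1$ for every non-negative function $\psi$ with
\begin{equation}\label{extra}
\sum_{D\ge16}\frac{r(D)\psi(D)}{E_C(D)}=\infty .
\end{equation}
\end{theorem}

This falls short of the Conjecture by the factor $E_C(D)$. The factor is too small to affect Hausdorff dimension, which is therefore determined completely.

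\begin{corollary}
For every non-negative $\psi$ we have $\dim W(\psi)=\min(1,s_0)$, where $s_0$ is the infimum of those $s>0$ for which $\sum_D D^{1/2}\psi(D)^s$ converges.
\end{corollary}

Imaginary quadratic irrationals, that is, CM points in the upper half-plane $\HH$, behave in the same way. Let $h(D)$ be the class number of discriminant $D<0$.

\begin{theorem}\label{imag}
Let $\psi$ be a non-negative function on the negative discriminants with
$$
\sum_{D\le-16}\frac{h(D)\psi(D)^2}{E_C(|D|)}=\infty .
$$
Then almost every $z\in\HH$ is at hyperbolic distance less than $\psi(D)$ from a quadratic irrational of discriminant $D$, for infinitely many $D$.
\end{theorem}

Both theorems come from a statement in the geometry of numbers. Schmidt \cite{Schmidt} proved that the number of points of almost every lattice in a given Borel set is asymptotic to its mean value. We need the same conclusion when the lattice is moved only by the group preserving a ternary quadratic form. We treat two cases together.
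\begin{enumerate}
\item[(I)] $B=M_2(\Q)$, $\co=M_2(\Z)$, and $\Lambda$ consists of the matrices
$v=\left(\begin{smallmatrix} b&2c\\-2a&-b\end{smallmatrix}\right)$ with $a,b,c\in\Z$. Here $v^2=b^2-4ac$, and the fixed points of $v$ as a M\"obius transformation are the roots of $az^2+bz+c$.
\item[(II)] $B$ is the algebra of rational Hamilton quaternions, $\co$ is the Hurwitz order, and $\Lambda=\Z i+\Z j+\Z k$. Here $v^2=-|v|^2$.
\end{enumerate}
In each case $\Lambda$ is a lattice in the space $\Lambda_\R\cong\R^3$ of trace zero elements of $B\otimes\R$, which we give the Euclidean norm. Write $D(v)=v^2$, and let $\Lambda^*$ be the set of primitive $v\in\Lambda$ for which $D(v)$ is not a square (zero counts as a square). Let $G$ be the algebraic group $B^\times$ modulo its centre, so that $G(\R)$ is $\mathrm{PGL}_2(\R)$ or $\mathrm{SO}(3)$. Let $\Gamma$ be the image of $\co^\times$, and let $\mu$ be the invariant probability measure on $Y=\Gamma\backslash G(\R)$. For a bounded Borel set $A\subset\Lambda_\R$ define
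$$
F_A(g):=\#\{v\in\Lambda^*:\ g^{-1}vg\in A\},\qquad V_A:=\int_Y F_A\,d\mu .
$$
For any $A\subset\Lambda_\R$, let $A(N)$ be the set of its elements of norm at most $N$.

\begin{theorem}\label{count}
There is an absolute constant $C_0$ such that, for every Borel set $A\subset\Lambda_\R$ and almost every $g\in G(\R)$,
$$
F_{A(N)}(g)=V_{A(N)}+O_{g,A}\left(\frac{V_{A(N)}+E_{C_0}(N)}{\log N}\right)\qquad(N\ge16).
$$
\end{theorem}

For example, choose for each $n$ any Borel set $\Omega_n$ on the unit sphere, of normalized area $|\Omega_n|$, and let $r_3^*(n)$ be the number of primitive representations of $n$ as a sum of three squares. Case (II) says that, for almost every rotation $g$, the number of primitive $v\in\Z^3$ with $|v|\le N$ and $v/|v|\in g\Omega_{|v|^2}$ is asymptotic to
$\sum_{n\le N^2}r_3^*(n)|\Omega_n|$, as long as this sum exceeds $E_{C_0}(N)$.

The main work lies in the following uniform estimate, from which everything above will be deduced in \S4.

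\begin{theorem}\label{prove}
There is an absolute constant $c>0$ such that, if $N\ge16$ and $A=A(N)$ is a Borel set, then
$$
\int_Y|F_A-V_A|\,d\mu\ \ll\ (\log N)^{3/2}\,V_A^{\,1-c/\log\log N}.
$$
\end{theorem}

The closest earlier results concern a single value of $D(v)$, and sets of a special shape. Ellenberg, Michel and Venkatesh \cite{EMV}, refining the ergodic method of Linnik \cite{Linnik}, showed that almost all caps of area $n^{-1/2+\varepsilon}$ contain the expected number of directions of integer vectors with $|v|^2=n$, for admissible squarefree $n\equiv\pm1\pmod5$. Bourgain, Rudnick and Sarnak \cite{BRS} treated this scale under the Lindel\"of hypothesis. Humphries and Radziwi\l\l\ \cite{HR} obtained unconditional results for thin annuli and for closed geodesics. Theorem \ref{prove} is of a different nature, since it allows $V_A$ to be made up of tiny contributions from an arbitrary set of discriminants.

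We use one very recent result, which at present is available as a preprint.

\begin{theoremZ}[\cite{OAIQRH}]
No Dirichlet $L$-function has a zero in the half-plane $\Re s>7/8$.
\end{theoremZ}

Any fixed half-plane $\Re s>\theta$ with $\theta<1$, for quadratic characters only, would serve equally well. Theorem Z enters solely through Lemma \ref{split}, which provides small split primes. The Proposition in \S3, which carries the new argument, is independent of it.

\section{The basic framework}

We first explain why we do not use the overlap estimates on which the work in degree one is based. Suppose that two forms of comparable discriminants $D,D'$, with coefficients of size $\sqrt D$, have roots within $\psi$ of each other. Their resultant is $(t^2-DD')/4$ for an integer $t\ge0$, and we find that $t=\sqrt{DD'}+O(D\psi)$. Once $\psi$ is much smaller than $1/D$ there is at most one such $t$, and usually none. If there is one, the size of $\E_D\cap\E_{D'}$ depends on the factorization of $t^2-DD'$. A second moment argument would have to average this erratic quantity over an arbitrary sparse set of discriminants, losing no more than a constant.

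Instead we use a symmetry. As in Linnik's method, the vectors with $D(v)=D$ are permuted by each prime that splits in $\Q(\sqrt D)$. Averaging over such primes converts a bias in $F_A$ into concentration on a small set, an idea that we take from \cite{EMV,Venkatesh}. Concentration is traditionally ruled out by counting close pairs, and this is the step that we replace. Most points of a small set have few Hecke neighbours in that set, so the vectors lying over such a point have few possible eigenlines modulo each split prime. The principle behind Gallagher's larger sieve \cite{Gallagher} shows that this is impossible. (Hecke operators at many primes were used to prove non-concentration, in a different way, by Bourgain and Lindenstrauss \cite{BL}.)

Say that an odd prime $p$ \emph{splits} for $D$ if $(\frac Dp)=1$.

\begin{lemma}\label{split}
Let $N$ be sufficiently large, let $D$ be a non-square integer with $|D|\le N^3$, and let $y\ge(\log N)^{20}$. Then at least $y/(4\log y)$ primes in $(y,2y]$ split for $D$.
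\end{lemma}

\begin{proof}
The Kronecker symbol $\chi=(\frac{4D}{\cdot})$ is a non-principal character modulo $4|D|$. By Theorem Z and the explicit formula \cite[Chapter 19]{Davenport},
$$
\sum_{y<p\le2y}\chi(p)\log p\ll y^{7/8}\log^2(Ny)=o(y).
$$
Only $O(\log N)$ primes divide $D$. Hence the prime number theorem shows that the number of split primes is $(\frac12+o(1))y/\log y$.
\end{proof}

From now until the end of \S3 we assume that $A=A(N)$, and write $F=F_A$ and $V=V_A$.

\begin{lemma}\label{sup}
We have $F(g)\ll N^6$ for all $g$.
\end{lemma}

\begin{proof}
This is clear in case (II). In case (I) we may take
$g=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}t&0\\0&1/t\end{smallmatrix}\right)k$
with $|u|\le\frac12$, $t\gg1$ and $k\in\mathrm{SO}(2)$. Suppose that $v$ is counted. The lower left entry of $kg^{-1}vgk^{-1}$ is $-2at^2$, and $a\neq0$ because $D(v)$ is not a square. Thus $t^2\ll N$, and so $|v|\ll t^2N\ll N^2$.
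\end{proof}

The symmetry is most easily described adelically. Let $X=G(\Q)\backslash G(\A)$, and write $\mu$ also for its invariant probability measure. Let $K_p$ be the image of $\co_p^\times$ in $G(\Q_p)$, and let $K=\prod_pK_p$. As $\co$ has class number one, $X/K=Y$. For $x\in G(\A)$, let $S(x)$ be the set of $v\in B$ of trace zero such that $D(v)$ is not a square and
$$
x_\infty^{-1}vx_\infty\in A,\qquad x_p^{-1}vx_p\in\Lambda_p\setminus p\Lambda_p\quad\text{for all }p .
$$
We have $S(\gamma xk)=\gamma S(x)\gamma^{-1}$ for $\gamma\in G(\Q)$ and $k\in K$. So $\#S(x)$ is a function on $X/K$, and this function is $F$.

For odd $p$ fix an isomorphism $\co_p\cong M_2(\Z_p)$, and put $a_p=\mathrm{diag}(p,1)\in G(\Q_p)$. The set $\cl_p=K_pa_pK_p/K_p$ has $p+1$ elements. They correspond to the lines in $\F_p^2$, the coset $ka_pK_p$ being matched with the image of $ka_p$ modulo $p$. For odd squarefree $d$ put
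$$
a_d=\prod_{p\mid d}a_p,\qquad K(d)=\bigcap_{e\mid d}a_eKa_e^{-1},\qquad \sigma(d)=\prod_{p\mid d}(p+1).
$$
If $p\nmid 2d$, the normalized Hecke operator
$$
T_pf(x)=\frac1{p+1}\sum_{\ell\in\cl_p}f(x\ell)
$$
acts on $L^2(X/K(d))$. We need the following known bound.

\begin{lemma}\label{gap}
If $p\nmid2d$ and $f\in L^2(X/K(d))$ has mean zero, then $\|T_pf\|_2\le2p^{-1/3}\|f\|_2$.
\end{lemma}

Indeed, the reduced norms of the units representing $K(d)$ fill $\widehat\Z^\times$, so the only one-dimensional automorphic representation that contributes is the trivial one. On the rest of the spectrum $T_p$ has norm at most $2p^{-1/2+7/64}$. This follows from the bound of Kim and Sarnak \cite{KS}, together with the Jacquet--Langlands correspondence in case (II); see also \cite{COU}.

Whenever $p$ splits for $D$, fix a square root $\beta\in\Z_p^\times$ of $D$. For $u\in B\otimes\Q_p$ of trace zero with $u^2=D$, put
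$$
t_p(u)=\frac{p+1}2+\frac{p-1}{2\beta}\,u\ \in G(\Q_p).
$$
This element commutes with $u$. It acts as $p$ on the $\beta$-eigenline of $u$ and as $1$ on the $(-\beta)$-eigenline, and $t_p(g^{-1}ug)=g^{-1}t_p(u)g$. If $u\in\co_p$ then the projections $(1\pm u/\beta)/2$ lie in $\co_p$, so $t_p(u)$ is conjugate to $a_p$ under $K_p$. For $v\in S(x)$ and $p$ split for $D(v)$, we may therefore define
$$
\ell_p(x,v)=t_p(x_p^{-1}vx_p)K_p\ \in\cl_p .
$$
The corresponding line in $\F_p^2$ is an eigenline of $x_p^{-1}vx_p$ modulo $p$. Regarding $t_p(v)$ as an element of $G(\A)$ that is trivial away from $p$, we have
\begin{equation}\label{move}
t_p(v)\,x\ \in\ x\,\ell_p(x,v).
\end{equation}

The next lemma is the input for the larger sieve.

\begin{lemma}\label{resultant}
Let $v,v'\in S(x)$ with $v'\neq\pm v$, and let $y\ge2$. Among the primes $p>y$ that split for both $D(v)$ and $D(v')$, at most $O(\log N/\log y)$ satisfy $\ell_p(x,v)=\ell_p(x,v')$.
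\end{lemma}

\begin{proof}
Put $R=\tr(vv')^2-4D(v)D(v')$. This rational number is unchanged when $v$ and $v'$ are conjugated simultaneously. Conjugating by each $x_p$ shows that $R\in\Z$, and conjugating by $x_\infty$ shows that $R\ll N^4$. If $\ell_p(x,v)=\ell_p(x,v')$, then the conjugates of $v$ and $v'$ by $x_p$ are simultaneously triangularizable modulo $p$. As they have trace zero, $p\mid R$.

It remains to see that $R\ne0$. The element $w=v'-\tr(vv')v/(2D(v))$ anticommutes with $v$ and has $w^2=-R/(4D(v))$. It is not zero, because primitivity at every prime forces proportional elements of $S(x)$ to agree up to sign. So if $R=0$ then $w$ is a non-zero nilpotent, we are in case (I), and $v$ preserves the rational line $\ker w$. This would make $D(v)$ a square.
\end{proof}

Let $\cd$ be the set of non-square integers of the form $w^2$ with $w\in A$. Suppose that $d$ is odd and squarefree, and that every prime factor of $d$ splits for every $D\in\cd$. Put
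$$
S_d(x)=\{v\in S(x):\ \ell_p(x,v)=a_pK_p\ \text{ for all }p\mid d\},\qquad F_d(x)=\#S_d(x).
$$
For $k\in K$ we have $\ell_p(xk,v)=k_p^{-1}\ell_p(x,v)$, and $K_p$ is transitive on $\cl_p$. Averaging over $K$ gives
\begin{equation}\label{level}
\int_XfF_d\,d\mu=\frac1{\sigma(d)}\int_XfF\,d\mu\qquad\text{for bounded measurable $f$ on $X/K$.}
\end{equation}
We can now state the symmetry.

\begin{lemma}\label{invariance}
Let $\cd'\subset\cd$, and let $e$ be an odd squarefree integer all of whose prime factors split for every $D\in\cd'$. Put $t_e(v)=\prod_{p\mid e}t_p(v)$. Then, for every bounded measurable function $\phi$ on $X$,
$$
\int_X\sum_{\substack{v\in S_d(x)\\ D(v)\in\cd'}}\phi\bigl(t_e(v)x\bigr)\,d\mu(x)
=\int_X\sum_{\substack{v\in S_d(x)\\ D(v)\in\cd'}}\phi(x)\,d\mu(x).
$$
\end{lemma}

\begin{proof}
Both integrands are functions on $X$, since $t_e(\gamma v\gamma^{-1})\gamma x=\gamma\,t_e(v)x$. Sort the vectors $v$ into $G(\Q)$-conjugacy classes. Let $v_0$ represent one class, and let $H$ be its centralizer in $G$, which is a torus. After unfolding, this class contributes to the two sides the integrals of $\phi(t_e(v_0)x)$ and of $\phi(x)$ over
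$$
\{x\in H(\Q)\backslash G(\A):\ v_0\in S_d(x)\}.
$$
The condition $v_0\in S_d(x)$ depends only on $x^{-1}v_0x$. As $t_e(v_0)$ lies in the abelian group $H(\A)$, left multiplication by it is a measure-preserving bijection of this set.
\end{proof}

\section{Proof of Theorem \ref{prove}}

We begin with the case in which the discriminants share some split primes.

\begin{proposition}
Let $\omega\ge8$ be an integer and put $\eta=(3/4)^{\omega/3}$. Let $2^9\eta^{-6}\le y\le N$, and let $d$ be a product of $\omega$ distinct primes from $(2^{12},y]$. Suppose that, for each $D\in\cd$, all prime factors of $d$ split, and at least $y/(4\log y)$ primes in $(y,2y]$ split. Then
$$
\int_Y|F-V|\,d\mu\ \ll\ \eta V(\log N)^{3/2}+y\,\sigma(d)\log N .
$$
\end{proposition}

\begin{proof}
We may assume that $V>0$. Note that $\eta<\frac12$. By \eqref{level} the mean of $F_d$ is $V_d:=V/\sigma(d)$, so
$$
d\nu=V_d^{-1}F_d\,d\mu
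$$
is a probability measure on $X$. Let $f$ be obtained from the sign of $F-V$ by subtracting its mean and dividing by $2$. Then $f$ is a function on $X/K$ of mean zero with $|f|\le1$, and \eqref{level} gives
\begin{equation}\label{dual}
\int_Y|F-V|\,d\mu=2\int_XfF\,d\mu=2V\int_Xf\,d\nu .
\end{equation}

\medskip
\noindent\emph{Step 1: reduction to a small set.}
If $v\in S_d(x)$ and $e\mid d$, then $t_e(v)x\in xa_eK$ by \eqref{move}. Lemma \ref{invariance} therefore shows that $f(xa_e)$ and $f(x)$ have the same integral against $\nu$. The same is then true of the average
$$
f^*(x)=2^{-\omega}\sum_{e\mid d}f(xa_e),
$$
which is a function on $X/K(d)$.

Since $f$ is $K$-invariant and $a_p^{-1}\in K_pa_pK_p$, we have
$$
\int_Xf(xa_e)f(xa_{e'})\,d\mu(x)=\Bigl\langle\Bigl(\prod_{p\,\mid\, ee'/\gcd(e,e')^2}T_p\Bigr)f,\ f\Bigr\rangle .
$$
By Lemma \ref{gap}, each operator in the product has norm at most $\frac18$ on functions of mean zero on $X/K$. Summing over $e$ and $e'$ gives
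$$
\|f^*\|_2^2\le4^{-\omega}\bigl(2+\tfrac28\bigr)^\omega=(9/16)^\omega=\eta^6 .
$$
Thus the set $U_0=\{x:|f^*(x)|>\eta\}$ satisfies
\begin{equation}\label{start}
\mu(U_0)\le\eta^4\le\tfrac12\eta^2,\qquad\int_Xf\,d\nu=\int_Xf^*\,d\nu\le\eta+\nu(U_0).
\end{equation}

\medskip
\noindent\emph{Step 2: the larger sieve.}
Let $\cp$ be the set of primes in $(y,2y]$. None of them divides $2d$. Let $T$ be the average of the operators $T_p$ over $p\in\cp$. To a measurable $K(d)$-invariant set $U\subset X$ we attach the $K(d)$-invariant set
$$
U^+=\{x\in X:\ T\one_U(x)>\eta^2\}.
$$
Put $P=\lceil y/(4\log y)\rceil$. We claim that
\begin{equation}\label{step}
\nu(U)\le\nu(U^+)+O\bigl(\eta\sqrt{\log N}\bigr)+\frac P{V_d}.
\end{equation}
It is essential for Step 3 that the coefficient of $\nu(U^+)$ is exactly $1$.

For each $D\in\cd$ choose a set $\cp(D)\subset\cp$ of exactly $P$ primes that split for $D$. For $v\in S_d(x)$ let
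$$
m(x,v)=\#\{p\in\cp(D(v)):\ x\,\ell_p(x,v)\subset U\}\ \le P .
$$
Apply Lemma \ref{invariance} with $e=p$, $\phi=\one_U$ and $\cd'=\{D:p\in\cp(D)\}$, and sum over $p\in\cp$. In view of \eqref{move}, the result is
\begin{equation}\label{identity}
\nu(U)=\frac1{V_d}\int_XM(x)\,d\mu(x),\qquad\text{where}\quad M(x)=\frac1P\sum_{v\in S_d(x)}m(x,v).
\end{equation}
Clearly $M\le F_d$. Hence the points of $U^+$ contribute at most $\nu(U^+)$ to \eqref{identity}, and the points with $F_d(x)<P$ contribute at most $P/V_d$.

Now fix $x\notin U^+$ with $F_d(x)\ge P$. For $p\in\cp$ and $\ell\in\cl_p$, let $n(p,\ell)$ be the number of $v\in S_d(x)$ with $p\in\cp(D(v))$ and $\ell_p(x,v)=\ell$. Then $PM(x)$ is the sum of $n(p,\ell)$ over the pairs $(p,\ell)$ with $x\ell\subset U$. Because $x\notin U^+$, the number of these pairs is
$$
\sum_{p\in\cp}(p+1)T_p\one_U(x)\ll\frac{y^2}{\log y}\,T\one_U(x)\le\frac{\eta^2y^2}{\log y}.
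$$
On the other hand, $\sum n(p,\ell)^2$ counts the triples $(v,v',p)$ with $v,v'\in S_d(x)$, $p\in\cp(D(v))\cap\cp(D(v'))$ and $\ell_p(x,v)=\ell_p(x,v')$. There are at most $2PF_d(x)$ triples with $v'=\pm v$, and Lemma \ref{resultant} bounds the others. Since $F_d(x)\ge P$ and $y\le N$, we obtain
$$
\sum_{p,\ell}n(p,\ell)^2\ll PF_d(x)+F_d(x)^2\,\frac{\log N}{\log y}\ll F_d(x)^2\,\frac{\log N}{\log y}.
$$
The Cauchy--Schwarz inequality now yields
$$
M(x)\ll\frac{\eta y}{P\log y}\,F_d(x)\sqrt{\log N}\ll\eta F_d(x)\sqrt{\log N}.
$$
Integrating this bound proves \eqref{step}.

\medskip
\noindent\emph{Step 3: iteration.}
Suppose that $\mu(U)\le\frac12\eta^2$. Then $T\one_U-\mu(U)>\frac12\eta^2$ on $U^+$, while Lemma \ref{gap} and the lower bound on $y$ give
$$
\|T\one_U-\mu(U)\|_2\le2y^{-1/3}\mu(U)^{1/2}\le\tfrac14\eta^2\mu(U)^{1/2}.
$$
By Chebyshev's inequality, $\mu(U^+)\le\frac14\mu(U)$.

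Define $U_{j+1}=U_j^+$ for $j\ge0$. By \eqref{start} and induction, $\mu(U_j)\le4^{-j}\mu(U_0)$. Choose $J\ll\log N$ with $4^J\ge N^6$. Lemma \ref{sup} shows that $\nu(U_J)\ll1/V_d$, and $J$ applications of \eqref{step} give
$$
\nu(U_0)\ll\eta(\log N)^{3/2}+\frac{P\log N}{V_d}.
$$
The Proposition follows on inserting this in \eqref{start} and \eqref{dual}.
\end{proof}

We can now prove Theorem \ref{prove}. Put
$$
y_0=(\log N)^{20},\qquad Q=V^{1/10}.
$$
If $N$ is bounded, or if $Q<(3y_0)^8$, then $V^{c/\log\log N}\ll1$ and the trivial bound $\int|F-V|\,d\mu\le2V$ suffices. So we assume that $N$ is large and that
$$
\omega:=\left\lfloor\frac{\log Q}{\log(3y_0)}\right\rfloor\ge8 .
$$
By Lemma \ref{sup} we have $Q\ll N^{3/5}$, and in particular $\omega\ll\log N$. Every $D\in\cd$ satisfies $D\ll N^2$, so by Lemma \ref{split} more than $\omega$ primes in $(y_0,2y_0]$ split for $D$. Let $d(D)$ be the product of the smallest $\omega$ of them. Then
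$$
d(D)\le\sigma(d(D))\le(3y_0)^\omega\le Q .
$$

Discard those $w\in A$ with $w^2\notin\cd$, which does not alter $F$, and partition what remains according to the value of $d(w^2)$. There are at most $Q$ parts. The Proposition applies to each part with $y=2^9Q$. Indeed $\eta^{-6}=(16/9)^\omega\le Q$ and $2y_0\le y\le N$, and Lemma \ref{split} supplies the split primes in $(y,2y]$. Adding the resulting inequalities, we find that
$$
\int_Y|F-V|\,d\mu\ll(3/4)^{\omega/3}\,V(\log N)^{3/2}+V^{3/10}\log N .
$$
As $\omega\gg\log V/\log\log N$, this proves Theorem \ref{prove}. \qed

\section{Proofs of Theorems \ref{real}, \ref{imag} and \ref{count}}

\begin{proof}[Proof of Theorem \ref{count}]
Let $j\ge3$ be an integer, and let $A'$ be a Borel subset of $A(e^j)$. If $C_0$ is large enough, Theorem \ref{prove} gives
\begin{equation}\label{mean}
\int_Y|F_{A'}-V_{A'}|\,d\mu\ll j^{-6}\bigl(V_{A'}+E_{C_0}(e^j)\bigr).
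\end{equation}
To see this, treat separately the cases in which $V_{A'}$ is greater than, or at most, $\exp(8c^{-1}(\log j)^2)$.

Put $s_i=(1+1/j)^i$. By Lemma \ref{sup} there are $O(j^2)$ integers $i\ge0$ with $s_i\le V_{A(e^j)}$. For each of them let $N_i$ be the least $N$ with $V_{A(N)}\ge s_i$. Let $\mathcal A_j$ be the family consisting of $\emptyset$, $A(e^j)$, the sets $A(N_i)$ and the sets $\{w\in A:|w|<N_i\}$. The last two have means at least $s_i$ and at most $s_i$ respectively. So for every $N\le e^j$ there are $A',A''\in\mathcal A_j$ with
\begin{equation}\label{sandwich}
A'\subset A(N)\subset A'',\qquad V_{A''}-V_{A'}\le1+V_{A(N)}/j .
\end{equation}
By \eqref{mean} and Markov's inequality, outside a set of measure $O(j^{-3})$ we have
$$
|F_{A'}(g)-V_{A'}|\le j^{-1}\bigl(V_{A'}+E_{C_0}(e^j)\bigr)\qquad\text{for all }A'\in\mathcal A_j .
$$
By the Borel--Cantelli Lemma, for almost every $g$ this holds for all large $j$. The theorem follows from \eqref{sandwich} on taking $j=\lceil\log N\rceil$.
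\end{proof}

From now on $C=C_0+1$.

\begin{lemma}\label{infinite}
For each non-square $D$ with $|D|\ge16$, let $A_D\subset\Lambda_\R$ be a Borel set of elements $w$ with $w^2=D$ and $|w|\ll|D|^{1/2}$. Suppose that $\sum_DV_{A_D}/E_C(|D|)$ diverges. Then, for almost every $g$, we have $F_{A_D}(g)>0$ for infinitely many $D$.
\end{lemma}

\begin{proof}
Let $A$ be the union of the $A_D$. For large $N$, the set $A(N)$ contains every $A_D$ with $|D|\le N$. If we had $V_{A(N)}\le E_{C_0}(N)$ for all large $N$, then the range $e^{j-1}<|D|\le e^j$ would contribute $O(\exp(-(\log j)^2))$ to the series for large $j$, and the series would converge. Hence $V_{A(N)}>E_{C_0}(N)$ for arbitrarily large $N$. By Theorem \ref{count}, $F_{A(N)}(g)$ is unbounded for almost every $g$. Each $F_{A_D}(g)$ is finite, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
We may replace $\psi(D)$ by $\min(\psi(D),D^{-1/4})$. Indeed, if this changes infinitely many values, then the new series \eqref{extra} has unbounded terms by \eqref{siegel}. For $D\ge16$ put $\rho(D)=\psi(D)/\log D$, so that $\rho(D)<\frac14$. Let $I$ be the closed arc $\{|u|\ge\frac12\}\cup\{\infty\}$ of the real projective line.

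Let $A_D$ consist of those $w\in\Lambda_\R$, in case (I), which satisfy $w^2=D$ and have one fixed point in $(-\rho(D),\rho(D))$ and the other in $I$. The two fixed points determine $w/\sqrt D$ up to sign, and they stay a bounded distance apart. Therefore $|w|\ll\sqrt D$.

We check that $V_{A_D}\gg r(D)\rho(D)$. Consider the elements $g=n_xb$ of $G(\R)$, where $n_x$ is translation by $x\in[-1,2]$ and $b$ lies in a fixed small compact neighbourhood of the identity in the stabilizer of $0$. They form a compact set on which Haar measure is comparable to $dx\,db$, and which maps to $Y$ with bounded multiplicity. Let $\alpha\in\cq_D$, and let $v\in\Lambda^*$ correspond to its minimal polynomial. The fixed points of $g^{-1}vg$ are $b^{-1}(\alpha-x)$ and $b^{-1}(\alpha'-x)$. If $|x-\alpha|<\rho(D)/2$, then the first lies in $(-\rho(D),\rho(D))$, and the second lies in $I$ because $\alpha'-x<-\frac78$. Integrating over $g$ and summing over $\alpha$ gives the required bound.

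The factor $\log D$ lost in passing from $\psi$ to $\rho$ does no harm in Lemma \ref{infinite}: its proof uses only the convergence of $\sum_j\exp(-(\log j)^2)$, and this series still converges when its $j$th term is multiplied by $j$. We conclude from \eqref{extra} that, for almost every $g$, there are infinitely many $D$ for which some quadratic irrational $\alpha$ of discriminant $D$ satisfies
\begin{equation}\label{hit}
|g^{-1}\alpha|<\rho(D),\qquad\alpha'\in gI .
\end{equation}

Let $\mathcal G$ be the open set of those $g$ with $g(0)\in(0,1)$ and $gI\subset(-\infty,-1)$. If $g\in\mathcal G$ and $x=g(0)$, then \eqref{hit} implies that $|x-\alpha|\ll_g\rho(D)$ and $\alpha'<-1$. For large $D$ it follows that $\alpha\in\cq_D$ and $|x-\alpha|<\psi(D)$. Thus $g(0)\in W(\psi)$ for almost every $g\in\mathcal G$.

The map $g\mapsto g(0)$ is a submersion. It maps $\mathcal G$ onto $(0,1)$, as one sees by sending $-\frac12,0,\frac12$ to $-2,x,-3$. The preimage in $\mathcal G$ of a subset of $(0,1)$ of positive measure therefore has positive measure, and so $\lambda(W(\psi))=1$.
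\end{proof}

\begin{proof}[Proof of the Corollary]
If $\psi(D)\ge D^{-1/4}$ infinitely often, then $s_0\ge2$, and $W(\psi)$ has full measure by Theorem \ref{real}. So assume that $\psi(D)<D^{-1/4}$ for all large $D$. The upper bound for the dimension follows from \eqref{siegel}, on covering $W(\psi)$ by the intervals that make up the sets $\E_D$.

For the lower bound let $0<s<s'<\min(1,s_0)$. The series $\sum D^{1/2}\psi(D)^{s'}$ diverges, and $\psi(D)^s\ge D^{(s'-s)/4}\psi(D)^{s'}$ for large $D$. By \eqref{siegel} the function $\psi^s$ satisfies \eqref{extra}, so $\lambda(W(\psi^s))=1$. The Mass Transference Principle \cite{MTP} states that, if a sequence of intervals has radii tending to zero and has a limsup set of full measure in $(0,1)$ after the radii are raised to the power $s$, then the original limsup set has infinite Hausdorff $s$-measure in $(0,1)$. Hence $\dim W(\psi)\ge s$.
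\end{proof}

\begin{proof}[Proof of Theorem \ref{imag}]
Since $h(D)=|D|^{1/2+o(1)}$, we may assume as before that $\psi\le1$. In case (I), let $A_D$ consist of those $w$ with $w^2=D$ whose fixed point in $\HH$ is at distance less than $\psi(D)$ from $i$. Such $w$ satisfy $|w|\ll|D|^{1/2}$. For $g\in\mathrm{PSL}_2(\R)$, the quantity $F_{A_D}(g)$ is twice the number of quadratic irrationals of discriminant $D$ in $\HH$ at distance less than $\psi(D)$ from $g(i)$. These irrationals form $h(D)$ orbits under $\mathrm{PSL}_2(\Z)$, with stabilizers of order at most $3$. Unfolding gives $V_{A_D}\gg h(D)\psi(D)^2$, and Lemma \ref{infinite} completes the proof.
\end{proof}

\end{document}
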